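\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the density formula for the visible points in quadratic cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H. Shamir's formula, with error bound, for the density of the visible points in the cut-and-project sets of an arbitrary real quadratic field. The proof consists of two elementary lemmas and M\"obius inversion, and uses neither units nor the class group. It also removes the logarithm from the error bound in dimension two, and leads to a closed form for the constants.
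\end{abstract}

\section{Introduction}

Let $K\subset\bR$ be a real quadratic field, with ring of integers $\cO_K$, discriminant $\Delta$ and nontrivial automorphism $\sigma$. Fix $d\ge2$, let $\sigma$ act on $K^d$ coordinatewise, and consider the lattice
\[
\cL=\{(\bm x,\sigma(\bm x)):\bm x\in\cO_K^d\}\subset\bR^{2d}.
\]
A \emph{window} $\cW$ and an \emph{averaging set} $D$ are bounded Jordan measurable subsets of $\bR^d$ with nonempty interior. The \emph{cut-and-project set} with window $\cW$, and its set of points \emph{visible} from the origin, are
\begin{align*}
\Lambda=\Lambda(\cW,\cL)&=\{\bm x\in\cO_K^d:\sigma(\bm x)\in\cW\},\\
\Lambda_{vis}=\Lambda_{vis}(\cW,\cL)&=\{\bm x\in\Lambda\setminus\{0\}:t\bm x\notin\Lambda\text{ for all }t\in(0,1)\}.
\end{align*}
The \emph{density} of a locally finite set $\cP\subset\bR^d$ is
\[
\theta(\cP)=\lim_{T\to\infty}\frac{\#(\cP\cap TD)}{\vol(TD)},
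\]
when the limit exists. For $\Lambda$ itself it equals $\vol(\cW)/\Delta^{d/2}$.

Marklof and Str\"ombergsson \cite{MS} proved that $\theta(\Lambda_{vis})$ exists and is positive, in a much more general setting. Hammarhjelm \cite{Ham} computed it for planar examples over $\bQ(\sqrt2)$ and $\bQ(\sqrt5)$, extending a computation of Sing for the Ammann--Beenker point set. Gringlaz, Kumar and Weiss \cite{GKW} obtained an error bound, in every dimension, for fields satisfying the Hammarhjelm condition. By a theorem of Rudnick \cite{Rud} there are exactly seven such fields. The main theorem of Shamir \cite{Sha} covers all real quadratic fields. In Section \ref{sec:proof} we prove that theorem in the following slightly stronger form.

\begin{thm}\label{thm:main}
For every real quadratic field $K$ there are $\alpha_1,\dots,\alpha_k\in\bQ$ and $\beta_1,\dots,\beta_k\in K$, with $0<\beta_i<\alpha_i\le1$, having the following property. If $d\ge2$, $\cW=-\cW$ is a convex window and $D$ is a convex averaging set, then for all $T>0$,
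\[
\frac{\#(\Lambda_{vis}(\cW,\cL)\cap TD)}{\vol(TD)}
=\sum_{i=1}^k(\alpha_i^d-\beta_i^d)\cdot\frac{\theta(\Lambda(\cW,\cL))}{\zeta_K(d)}+O\left(\frac1{\sqrt T}\right).
\]
Here $\zeta_K$ is the Dedekind zeta function, and the implied constant depends only on $K,d,\cW,D$.
\end{thm}

\begin{rmk}
For $d=2$, the error term stated in \cite{GKW,Sha} is $O(\log T/\sqrt T)$.
\end{rmk}

We keep Shamir's idea of sorting the points by the ideal $I$ that their coordinates generate, and we use M\"obius inversion as in \cite{Ham,GKW,Sha}. We replace the two parts of the argument in which the work lies.

The first is the description of the visible points. In \cite{Sha}, class group representatives and powers of the fundamental unit are used to show that finitely many $I$ occur. A second argument, which runs over pairs of ideals in the same class, then finds the visible points for each $I$. We observe instead that the points of $\cO_K^d$ on the line through $\bm x$ are exactly $I^{-1}\bm x$. Visibility is therefore decided by one minimum in the planar lattice of $I^{-1}$, and both statements follow at once (Lemma \ref{lem:visible}).

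The second is the counting. In \cite{Sha} there is an asymptotic formula for ideals of norm at most $T$ and a separate upper bound for the others. Both are adapted from \cite{GKW}, where they rest on the action of the units and, for the first, on a counting theorem of Schmidt. Both are then made uniform using the finiteness of the class group. We prove directly a single estimate for all ideals and all $T$ (Lemma \ref{lem:count}). Its error term is summable, so the M\"obius sum need not be split.

The tools in these two lemmas are classical. Minima of ideal lattices, and the bound on the norm in Lemma \ref{lem:visible}, belong to the theory of reduced ideals, see \cite[Sections 7 and 8]{Sch}. Lemma \ref{lem:count} combines Gauss's comparison of a lattice point count with a volume and the fact that a diagonally rescaled ideal lattice is never very skew, see \cite[Section 4]{Sch}. Rescaling of this kind is also familiar from point counting for admissible lattices, see \cite{Wid}. We prove what we need of these, assuming only the textbook facts in Section \ref{sec:notation}.

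In \cite{Sha} the constants are found by an algorithm. In Section \ref{sec:constants}, which is not needed for Theorem \ref{thm:main}, we write them down.

\begin{prop}\label{prop:constants}
In Theorem \ref{thm:main} one may take the pairs $(\alpha_i,\beta_i)$ to be
\[
\left(\frac1a,\ \frac2{\sqrt\Delta+b}\right),
\]
where $(a,b)$ runs over the pairs of integers satisfying
\begin{equation}\label{eq:reduced}
0<\sqrt\Delta-b<2a<\sqrt\Delta+b,\qquad 4a\mid\Delta-b^2.
\end{equation}
\end{prop}

\section{Visible density for an arbitrary real quadratic field}\label{sec:proof}

\subsection{Notations}\label{sec:notation}

The letters $I,J$ denote nonzero ideals of $\cO_K$. For $0\ne\bm x\in\cO_K^d$, we write $\gcd(\bm x)$ for the ideal generated by $x_1,\dots,x_d$. We use the following standard facts, see for example \cite{Mar}.

The nonzero fractional ideals form a group, in which $I^{-1}=\{t\in K:tI\subseteq\cO_K\}$. The norm $N(I)=[\cO_K:I]$ extends multiplicatively to this group. For a nonzero fractional ideal $M$, the set $\{(t,\sigma(t)):t\in M\}$ is a lattice in $\bR^2$ of covolume $\sqrt\Delta\,N(M)$. Since $|t\sigma(t)|=N(t\cO_K)$, we have
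\begin{equation}\label{eq:norm}
|t\sigma(t)|\ge N(J)\qquad\text{for }0\ne t\in J.
\end{equation}

The series $\zeta_K(s)=\sum_JN(J)^{-s}$ converges for $s>1$. The M\"obius function $\mu_K$ on ideals satisfies $\sum_J\mu_K(J)N(J)^{-s}=1/\zeta_K(s)$ for $s>1$, and $\sum_{J\mid I}\mu_K(J)$ equals $1$ if $I=\cO_K$ and $0$ otherwise.

We use Minkowski's theorem in this form: for $p,q>0$, a lattice in $\bR^2$ of covolume $pq$ has a nonzero point in $(-p,p)\times[-q,q]$.

From now on $\cW$ and $D$ are as in Theorem \ref{thm:main}. They need not be open or closed, and $D$ need not contain the origin.

\subsection{Counting the points divisible by an ideal}

Let $n_J(\cW,T)$ be the number of \emph{nonzero} points of $\Lambda(\cW,\cL)\cap TD$ with all coordinates in $J$.

\begin{lem}\label{lem:count}
For every $J$ and every $T>0$,
\[
n_J(\cW,T)=\frac{\vol(TD)\vol(\cW)}{\Delta^{d/2}N(J)^d}+O\left(\left(\frac T{N(J)}\right)^{d-\frac12}\right),
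\]
where the implied constant depends only on $K,d,\cW,D$.
\end{lem}

\begin{proof}
Put $\eps=\sqrt{N(J)/T}$ and $B=D\times\cW$. The planar lattice
\[
\Gamma=\{(t/T,\sigma(t)):t\in J\}
\]
has covolume $\sqrt\Delta\,\eps^2$. By \eqref{eq:norm}, the product of the coordinates of a nonzero vector of $\Gamma$ is at least $\eps^2$ in absolute value, so the vector has length at least $\eps$. After reordering coordinates, $n_J=n_J(\cW,T)$ is the number of nonzero points of $\Gamma^d$ in $B$. The covolume of $\Gamma^d$ is $V=\Delta^{d/2}\eps^{2d}$, and we have to show that
\begin{equation}\label{eq:goal}
n_J=\vol(B)/V+O(\eps^{1-2d}).
\end{equation}
Let $R=\sup_{\bm z\in B}\|\bm z\|$. If $\eps>R$, then $n_J=0$ and $\eps^{-2d}<\eps^{1-2d}/R$, so \eqref{eq:goal} holds. Assume that $\eps\le R$.

Let $\bm v$ be a shortest nonzero vector of $\Gamma$. By Minkowski's theorem, $\|\bm v\|=O(\eps)$. The lattice $\Gamma$ consists of translates of $\bZ\bm v$ lying on parallel lines, with spacing $h=\sqrt\Delta\,\eps^2/\|\bm v\|\le\sqrt\Delta\,\eps$. So a half-open rectangle with base $[0,1)\bm v$ and height $h$ is a fundamental domain for $\Gamma$. Its $d$-th power $F$ is a fundamental domain for $\Gamma^d$, lying within distance $O(\eps)$ of the origin.

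Write $B=\bm p+B_0$, with $0$ in the interior of $B_0$. Then $\pm F\subseteq\eta B_0$ for some positive $\eta=O(\eps)$. Since $B_0$ is convex,
\[
\bm p+(1-\eta)B_0\ \subseteq\ (\Gamma^d\cap B)+F\ \subseteq\ \bm p+(1+\eta)B_0,
\]
where the first inclusion is claimed only for $\eta<1$. To check it, write a point $\bm z$ of the left-hand side as $\bm\gamma+\bm f$ with $\bm\gamma\in\Gamma^d$ and $\bm f\in F$, and note that $\bm\gamma=\bm z-\bm f\in\bm p+(1-\eta)B_0+\eta B_0=B$. Taking volumes,
\[
\max(0,1-\eta)^{2d}\vol(B)\le V\cdot\#(\Gamma^d\cap B)\le(1+\eta)^{2d}\vol(B).
\]
As $\eps\le R$, both bounds are $\vol(B)+O(\eps)$. Dividing by $V$ gives \eqref{eq:goal}, because omitting the origin changes the count by at most $1\le(R/\eps)^{2d-1}$.
\end{proof}

The case $J=\cO_K$ recovers the formula $\theta(\Lambda)=\vol(\cW)/\Delta^{d/2}$.

\subsection{Description of the visible points}

\begin{lem}\label{lem:visible}
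For every $I$, the minimum
\[
m_I=\min\{|\sigma(t)|:t\in I^{-1},\ 0<t<1\}
\]
exists, belongs to $K$, and satisfies $0<m_I\le\sqrt\Delta/N(I)$. For $\bm x\in\cO_K^d$ with $\gcd(\bm x)=I$,
\[
\bm x\in\Lambda_{vis}\iff\sigma(\bm x)\in\cW\setminus m_I^{-1}\cW.
\]
\end{lem}

\begin{proof}
By Minkowski's theorem there is a nonzero $t\in I^{-1}$ with $|t|<1$ and $|\sigma(t)|\le\sqrt\Delta/N(I)$, and we may take $t>0$. Only finitely many $t\in I^{-1}$ satisfy these bounds, which gives the first statement.

Suppose $t\in\bR$ and $t\bm x\in\cO_K^d$. Then $t\in K$, as $\bm x\ne0$, and $tI\subseteq\cO_K$. Conversely, $t\bm x\in\cO_K^d$ for all $t\in I^{-1}$. Hence $\Lambda$ meets the open segment from $0$ to $\bm x$ if and only if $\sigma(t)\sigma(\bm x)\in\cW$ for some $t\in I^{-1}\cap(0,1)$. Since $\cW$ is convex and symmetric, $c\cW\subseteq\cW$ whenever $|c|\le1$. So such a $t$ exists if and only if $m_I\sigma(\bm x)\in\cW$.
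\end{proof}

\subsection{Density calculation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_I(\cW,T)$ be the number of $\bm x\in\Lambda(\cW,\cL)\cap TD$ with $\gcd(\bm x)=I$. If $m_I\le1$ then $\cW\subseteq m_I^{-1}\cW$, and if $m_I>1$ then $m_I^{-1}\cW\subseteq\cW$. So Lemma \ref{lem:visible} gives
\begin{equation}\label{eq:sum}
\#(\Lambda_{vis}\cap TD)=\sum_{I:\,m_I>1}\left(P_I(\cW,T)-P_I(m_I^{-1}\cW,T)\right).
\end{equation}
The ideals in this sum depend only on $K$. They have $N(I)<\sqrt\Delta$, so there are finitely many of them, say $I_1,\dots,I_k$.

A nonzero point $\bm x$ with coordinates in $I$ has coordinates in $IJ$ exactly when $J$ divides $I^{-1}\gcd(\bm x)$. Thus, by M\"obius inversion and Lemma \ref{lem:count},
\[
P_I(\cW,T)=\sum_J\mu_K(J)\,n_{IJ}(\cW,T)
=\frac{\vol(TD)\,\theta(\Lambda)}{N(I)^d\,\zeta_K(d)}+O\left(\zeta_K\bigl(d-\tfrac12\bigr)\,T^{d-\frac12}\right).
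\]
Here $\zeta_K(d-\frac12)$ is finite because $d\ge2$. The same formula holds for the window $m_I^{-1}\cW$, with the main term multiplied by $m_I^{-d}$. Substituting in \eqref{eq:sum} and dividing by $\vol(TD)=T^d\vol(D)$, we obtain the theorem with
\[
\alpha_i=\frac1{N(I_i)}\in\bQ,\qquad\beta_i=\frac1{m_{I_i}N(I_i)}\in K.
\]
Since $m_{I_i}>1$, we have $0<\beta_i<\alpha_i\le1$.
\end{proof}

\section{A closed form for the constants}\label{sec:constants}

It remains to list the ideals with $m_I>1$. This is the classical correspondence between reduced ideals and Gauss's reduced indefinite binary quadratic forms (compare \cite[Section 8]{Sch}). We include the argument, since we also need the value of $m_I$.

\begin{proof}[Proof of Proposition \ref{prop:constants}]
We show that the pairs $(a,b)$ in \eqref{eq:reduced} correspond bijectively to the ideals with $m_I>1$, in such a way that
\begin{equation}\label{eq:values}
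N(I)=a,\qquad m_I=\frac{\sqrt\Delta+b}{2a}.
\end{equation}
For integers $a>0$ and $b$, the number $\xi=(\sqrt\Delta-b)/(2a)$ satisfies
\begin{equation}\label{eq:quadratic}
(a\xi+b)\xi=\frac{\Delta-b^2}{4a},
\end{equation}
and the inequalities in \eqref{eq:reduced} say that $0<\xi<1$ and $\sigma(\xi)<-1$.

Suppose $(a,b)$ satisfies \eqref{eq:reduced}. Then $b\equiv\Delta\pmod2$, so $\cO_K=\bZ+\bZ a\xi$. By \eqref{eq:quadratic}, the group $\bZ+\bZ\xi$ is stable under multiplication by $a\xi$, so it is a fractional ideal. It contains $\cO_K$ with index $a$, so it equals $I^{-1}$ for an ideal $I$ of norm $a$. If $t=p+q\xi\in(0,1)$ with $p,q\in\bZ$, then $q\ne0$ and $pq\le0$. As $\sigma(\xi)<0$, we get
\[
|\sigma(t)|=|p|+|q||\sigma(\xi)|\ge|\sigma(\xi)|.
\]
Hence $m_I=|\sigma(\xi)|>1$. This proves \eqref{eq:values}, which also shows that $I$ determines $(a,b)$.

Conversely, suppose $m_I>1$ and put $a=N(I)$. The group $I^{-1}$ contains $1$ and contains no rational number in $(0,1)$, so it has a $\bZ$-basis of the form $1,\xi$. Changing the sign of $\xi$ and adding an integer, we arrange that $\sigma(\xi)<\xi$ and $0<\xi<1$. Then $|\sigma(\xi)|\ge m_I>1$ forces $\sigma(\xi)<-1$. Comparing covolumes gives $\xi-\sigma(\xi)=\sqrt\Delta/a$. Since $a\in I$, we have $a\xi\in\cO_K$, so $b=-a(\xi+\sigma(\xi))$ is an integer, and $\xi=(\sqrt\Delta-b)/(2a)$. Finally, the number in \eqref{eq:quadratic} lies in $I^{-1}\cap\bQ=\bZ$. So $(a,b)$ satisfies \eqref{eq:reduced} and gives rise to $I$.
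\end{proof}

\begin{rmk}
The solutions of \eqref{eq:reduced} for the first six fields are listed below. The resulting constants, with $\alpha=1/a$, agree with those tabulated in \cite{Sha}.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
$K$ & $\Delta$ & $(a,b)$ & $\beta$\\
\midrule
$\bQ(\sqrt2)$ & $8$ & $(1,2)$ & $\sqrt2-1$\\
$\bQ(\sqrt3)$ & $12$ & $(1,2),(2,2)$ & $\frac{\sqrt3-1}2,\frac{\sqrt3-1}2$\\
$\bQ(\sqrt5)$ & $5$ & $(1,1)$ & $\frac{\sqrt5-1}2$\\
$\bQ(\sqrt6)$ & $24$ & $(1,4),(2,4)$ & $\frac{\sqrt6-2}2,\frac{\sqrt6-2}2$\\
$\bQ(\sqrt7)$ & $28$ & $(1,4),(2,2),(3,4),(3,2)$ & $\frac{\sqrt7-2}3,\frac{\sqrt7-1}6,\frac{\sqrt7-2}3,\frac{\sqrt7-1}6$\\
$\bQ(\sqrt{10})$ & $40$ & $(1,6),(2,4),(3,2),(3,4)$ & $\sqrt{10}-3,\frac{\sqrt{10}-2}6,\frac{\sqrt{10}-1}9,\frac{\sqrt{10}-2}6$\\
\bottomrule
\end{tabular}
\end{center}
\end{rmk}

\end{document}
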